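\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand\C[1]{{\mathcal #1}}
\newcommand\ovl[1]{\overline{#1}}
\newcommand\la{\lambda}
\newcommand\ep{\epsilon}
\newcommand\br[1]{\langle #1\rangle}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Tridiagonal determinants and the Brylinski model]{Tridiagonal determinants and the composition factors of the Brylinski model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Barbasch--Wong decomposition of the Brylinski model of an even, generic classical nilpotent orbit. Modulo modules without small $K_c$-types, the characters involved are tridiagonal determinants. The decomposition then comes from one three-term identity, the same for symplectic and orthogonal groups.
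\end{abstract}

\maketitle

\section{Introduction}
Let $\C O$ be a nilpotent orbit of $G=G_n$, where $G_n$ is $Sp(2n,\mathbb C)$ or $O(2n,\mathbb C)$. The Brylinski model $\C B(\ovl{\C O})$ of \cite{Br} is a Harish-Chandra module with the same $K_c$-types as the ring of regular functions on $\ovl{\C O}$. Barbasch and Wong compared it in \cite{BW1} with a module $\Gamma(\C O)$ induced from a character. Their main result in \cite{BW2} is that, for even, generic $\C O$,
\[
\C B(\ovl{\C O})\approx\Gamma(\C O)\approx\bigoplus_{\C P\in Norm(\C O)}\C M(\C P,\ep(\C P)).
\]
The first $\approx$ is taken there from \cite{BW1}, and we quote it in the same way. Their proof of the second uses a list of possible composition factors from \cite[Appendix B]{BW1} and the diminutive $K_c$-type multiplicities of unipotent representations. Orbits with three, four and five columns are treated by comparing multiplicities, and a case-by-case induction follows.

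In this paper we prove the second $\approx$ without these ingredients. The Weyl character formula writes the class of $\Gamma(\C O)$ as a product of $2\times2$ determinants. We expand this product by the three-term Pl\"ucker relation (Lemma \ref{lem:exchange}), and the terms of the expansion are the modules $\C M(\C P,\ep(\C P))$. To recognize the unipotent representations from which these modules are induced, we count composition factors, using the classical formula of Barbasch and Vogan \cite{BV} for the sum of the unipotent representations of an orbit.

The shape of Lemma \ref{lem:exchange} is that of the column lemmas of \cite{BW2}. Formula \eqref{eq:bracket} is modelled on the unipotent characters of two-column orbits in \cite[Example 3.2]{W1}. The spherical case of Proposition \ref{prop:unip}, for symplectic orbits with even columns, is essentially in \cite[Section 4]{W2}. Determinant identities were applied to characters of $p$-adic general linear groups by Chenevier and Renard \cite{CR}.

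\subsection{Notations}
We follow \cite{BW2}, with a convention that lets us treat both families of groups at once. All modules are $(\mathfrak g_c,K_c)$-modules of finite length.

\smallskip
\noindent{\bf (a) Langlands parameters.}
The principal series $X(\la_L;\la_R)$ is induced from the character of a Borel subgroup of the identity component $G^0$ with compact part $\mu=\la_L-\la_R$ and split part $\la_L+\la_R$. Its composition factor containing the $K_c$-type of extremal weight $\mu$ is $\ovl X(\la_L;\la_R)$. For $O(2n)$ and $\mu$ conjugate to $(1^k,0^{n-k})$, a label $+$ or $-$ specifies that this $K_c$-type is $\wedge^k\mathbb C^{2n}$ or $\wedge^k\mathbb C^{2n}\otimes\det$.

For a connected group, if $\la_L$ and $\la_R$ are regular, integral and in the same chamber, then $\ovl X(\la_L;\la_R)$ is finite dimensional, and the Weyl character formula reads
\begin{equation}\label{eq:weyl}
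\ovl X(\la_L;\la_R)=\sum_{w\in W}\sgn(w)\,X(\la_L;w\la_R).
\end{equation}

\smallskip
\noindent{\bf (b) Small and diminutive $K_c$-types.}
We call a $K_c$-type {\bf small} if its highest weight is $(1^k,0^{n-k})$ for some $k$. Equivalently, all its weights have entries in $\{0,\pm1\}$. For $O(2n)$ these are the $\wedge^k\mathbb C^{2n}$ with $0\le k\le 2n$. A small $K_c$-type is {\bf diminutive} if $k$ is even. The relation $X\approx Y$ means that each irreducible module with diminutive lowest $K_c$-type has the same multiplicity in $X$ and in $Y$.

\smallskip
\noindent{\bf (c) Strings.}
Put $(i\ldots j)=(i,i+1,\dots,j)$. For integers $a,b\ge0$ let
\[
\la[2a,2b]^+=\begin{pmatrix}1-b\ldots a\\ 1-b\ldots a\end{pmatrix},\qquad
\la[2a,2b]^-=\begin{pmatrix}1-b\ldots b,& b+1\ldots a\\ -b\ldots b-1,& b+1\ldots a\end{pmatrix},
\]
where the rows are $\la_L$ and $\la_R$, and the second parameter requires $a\ge b$. For equal odd entries put
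\begin{equation}\label{eq:odd}
\la[2a+1,2a+1]^+=\la[2a,2a+2]^+ .
\end{equation}
All rows increase strictly, so the corresponding modules $\ovl X_{GL}$ are finite dimensional.

\smallskip
\noindent{\bf (d) Induced modules.}
For parameters $\gamma,\dots,\gamma'$ and a module $\Psi$ of some $G_m$, let $I(\gamma\boxtimes\dots\boxtimes\gamma'\boxtimes\Psi)$ be the module parabolically induced from $\ovl X_{GL}(\gamma)\boxtimes\dots\boxtimes\ovl X_{GL}(\gamma')\boxtimes\Psi$. We omit $\Psi$ when $m=0$. The trivial and determinant characters of $O(y)$ are $\mathrm T(y|+)$ and $\mathrm T(y|-)$. In an induced module, the symbol $\la[\infty,y]^\pm$ stands for the factor $\Psi=\mathrm T(y|\pm)$. In a Langlands parameter, it stands for $\la[0,y]^+$ together with the label $\pm$.

\smallskip
\noindent{\bf (e) Nilpotent orbits.}
An orbit is written $\C O=(c_0\ge c_1\ge\dots\ge c_{2p+1})$ in terms of its columns, with $c_{2p+1}=0$ allowed. For orthogonal groups the columns start at $c_1$, and we set $c_0=\infty$, which counts as even. The orbit is {\bf even} if all $c_i$ are even, and {\bf generic} if no three of them are equal. Put $\tau(\C O)=\{i\mid c_{2i-1}=c_{2i}\}$ and, for even $\C O$,
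\[
\Gamma(\C O)=I\big(\la[c_0,c_1]^+\boxtimes\dots\boxtimes\la[c_{2p},c_{2p+1}]^+\big).
\]

\begin{theorem}[{\cite{BW1}}]\label{thm:bw1}
For an even orbit $\C O$ one has $\C B(\ovl{\C O})\approx\Gamma(\C O)$.
\end{theorem}

This result plays no role in our decomposition of $\Gamma(\C O)$.

\section{Reduction to tridiagonal determinants}
Fix one of the two families $G_n$. Take the direct sum over $n\ge0$ of the rational Grothendieck groups of the $G_n$, and let $\C K$ be its quotient by the span of the irreducible modules that have no small $K_c$-type. The remaining irreducible modules form a basis of $\C K$. Write $[X]$ for the class of $X$, and $\one$ for the class of the trivial module of $G_0$. Then
\[
[X]=[Y]\quad\Longrightarrow\quad X\approx Y.
\]

For $l,r\in\mathbb Z$ define an operator on $\C K$ by inducing from $GL(1)\times G_n$ to $G_{n+1}$:
\[
\xi_{l,r}[\Psi]=\big[I((l;r)\boxtimes\Psi)\big].
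\]
By Frobenius reciprocity, the induced module can contain a small $K_c$-type only if $\Psi$ does and $|l-r|\le1$. So $\xi_{l,r}$ is well defined, and
\begin{equation}\label{eq:vanish}
\xi_{l,r}=0\quad\text{if }|l-r|\ge2.
\end{equation}
An induced character depends only on the conjugacy class of the Levi subgroup with its module. Hence the $\xi_{l,r}$ commute, and $\xi_{l,r}=\xi_{-l,-r}$. Induction in stages gives $[X(\la;\nu)]=\prod_i\xi_{\la_i,\nu_i}\one$.

Put
\[
z_k=\xi_{k,k},\qquad u_k=\xi_{k,k-1}\xi_{k-1,k},\qquad \Delta(i,j)=\det(\xi_{l,r})_{i\le l,r\le j},
\]
with $\Delta(i,i-1)=1$ and $\Delta(i,i-2)=0$. These determinants are tridiagonal by \eqref{eq:vanish}, and $\Delta(-j,-i)=\Delta(i,j)$. For $k\ge-1$ let
\[
f_k=\Delta(1,k),\qquad g_k=\Delta(0,k)-\tfrac12z_0f_k .
\]
Thus $f_{-1}=0$, $f_0=g_{-1}=1$, and for $k\geq 0$ we obtain $g_k$ from $\Delta(0,k)$ by halving the corner entry $z_0$. Expansion along the last row shows that both sequences satisfy
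\begin{equation}\label{eq:rec}
h_k=z_kh_{k-1}-u_kh_{k-2}\qquad(k\ge1).
\end{equation}

\begin{lemma}\label{lem:CD}
Let $\mathsf C_k$ and $\mathsf D_k$ denote the sum $\sum_w\sgn(w)\prod_i\xi_{\rho_i,(w\rho)_i}$ over the Weyl group of type $C_k$ with $\rho=(1\ldots k)$, and of type $D_k$ with $\rho=(0\ldots k-1)$, respectively. Then $\mathsf C_0=\mathsf D_0=1$, and $\mathsf C_k=f_k$, $\mathsf D_k=2g_{k-1}$ for $k\ge1$.
\end{lemma}
\begin{proof}
Summing first over the sign changes gives
\[
\mathsf C_k=\det(\xi_{l,r}-\xi_{l,-r})_{1\le l,r\le k},\qquad
\mathsf D_k=\tfrac12\det(\xi_{l,r}+\xi_{l,-r})_{0\le l,r\le k-1}.
\]
For $l,r\ge1$ we have $\xi_{l,-r}=0$, so $\mathsf C_k=f_k$. Halving row $0$ and then column $0$ of the second matrix leaves the matrix of $g_{k-1}$.
\end{proof}

For $a,b\ge0$ define
\begin{equation}\label{eq:bracket}
\br{2a,2b}^\pm=f_a\,g_{b-1}\pm g_a\,f_{b-1}.
\end{equation}
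For orthogonal groups we also allow $a=\infty$, where
\[
f_\infty=\one,\qquad g_\infty=\tfrac12\big([\mathrm T(2|+)]-[\mathrm T(2|-)]\big).
\]
These two are elements of $\C K$, and we write the commuting operators on either side of them. When a product of brackets without $\infty$ is used as a class, it is understood to be applied to $\one$.

\begin{proposition}\label{prop:char}
\mbox{}
\begin{itemize}
\item[(a)] $\big[I(\la[2a,2b]^\pm\boxtimes\Psi)\big]=\br{2a,2b}^\pm[\Psi]$ for finite $a$.
\item[(b)] $[\mathrm T(2b|\pm)]=\br{\infty,2b}^\pm$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) By \eqref{eq:weyl} for $GL$, the left side is $\det(\xi_{l,r})[\Psi]$, where $l$ runs over $\la_L$ and $r$ over $\la_R$.

For the sign $+$, the determinant is $\Delta(1-b,a)$. If $b=0$, this is $f_a$, as required. Let $b>0$. Only products of disjoint adjacent transpositions contribute, and none of them exchanges $0$ with both $-1$ and $1$. Inclusion and exclusion gives
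\[
\Delta(1-b,a)=\Delta(0,b-1)f_a+f_{b-1}\Delta(0,a)-z_0f_{b-1}f_a=f_ag_{b-1}+g_af_{b-1}.
\]

For the sign $-$, the matrix is block triangular by \eqref{eq:vanish}, and its first block, of size $2b$, is triangular. Its determinant is
\[
\Big(\prod_{l=1-b}^{b}\xi_{l,l-1}\Big)\Delta(b+1,a)=u_1\cdots u_b\,\Delta(b+1,a).
\]
As functions of $a$, this expression and $f_ag_{b-1}-g_af_{b-1}$ both satisfy \eqref{eq:rec} for $a>b$, and both vanish at $a=b-1$. They agree at $a=b$, because \eqref{eq:rec} gives
\[
f_bg_{b-1}-g_bf_{b-1}=u_b(f_{b-1}g_{b-2}-g_{b-1}f_{b-2})=\dots=u_b\cdots u_1 .
\]
So they agree for all $a\ge b$.

(b) Put $t_b^\pm=[\mathrm T(2b|\pm)]$. We have $t_b^++t_b^-=2g_{b-1}\one$. This is trivial for $b=0$. For $b>0$ it follows from Lemma \ref{lem:CD}, by inducing formula \eqref{eq:weyl} for the trivial module from $SO(2b)$ to $O(2b)$. In particular (b) holds for $b=0,1$, and for $b\ge1$ we get from \eqref{eq:rec}
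\[
z_bt_b^++z_bt_b^-=t_{b+1}^++u_bt_{b-1}^++t_{b+1}^-+u_bt_{b-1}^- .
\]
By Frobenius reciprocity, each of the four modules on the right has exactly one small $K_c$-type, with multiplicity one. These are, in order, $\wedge^0$, $\wedge^2$, $\wedge^{2b+2}$ and $\wedge^{2b}$. So each of the four terms is a basis element of $\C K$, and $z_bt_b^+$ is a sum of some of them. Its small $K_c$-types are $\wedge^0$ and $\wedge^2$, once each. Hence it is the sum of the first two terms (for $b=1$ the second and fourth terms are equal). Therefore $t_{b+1}^\pm=z_bt_b^\pm-u_bt_{b-1}^\pm$. The classes $\br{\infty,2b}^\pm$ satisfy the same recursion by \eqref{eq:rec}.
\end{proof}

\section{Unipotent representations}\label{sec:unip}
In this section $\C Q=(d_0,\dots,d_{2t+1})$ is an orbit such that
\begin{equation}\label{eq:Q}
d_{2j-1}>d_{2j}\ \text{ for all } j,\quad\text{and each pair } d_{2j},d_{2j+1}\text{ is even, or odd and equal.}
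\end{equation}
Call $j$ {\bf free} if $d_{2j+1}$ is even and positive, and let $s$ be the number of free indices. A {\bf sign vector} for $\C Q$ is a sequence of signs $\ep=(\ep_0,\dots,\ep_t)$ with $\ep_j=+$ whenever $j$ is not free. As in \cite{BW2}, put
\[
\C U(\C Q,\ep)=\ovl X\big(\la[d_0,d_1]^{\ep_0},\dots,\la[d_{2t},d_{2t+1}]^{\ep_t}\big).
\]
Let $a_j=\lfloor d_{2j}/2\rfloor$ and $b_j=\lceil d_{2j+1}/2\rceil$. By \eqref{eq:odd}, $\la[d_{2j},d_{2j+1}]^{\ep_j}=\la[2a_j,2b_j]^{\ep_j}$.

\begin{proposition}\label{prop:unip}
For every sign vector $\ep$, $\ [\C U(\C Q,\ep)]=\prod_{j}\br{2a_j,2b_j}^{\ep_j}$.
\end{proposition}

This is trivial for $n=0$, so assume $n>0$. Consider the root system $\Phi=\prod_jC_{a_j}\times D_{b_j}$ on disjoint blocks of the $n$ coordinates, with $C_{a_0}$ omitted if $a_0=\infty$. Let $\la$ be the vector with blocks $(1\ldots a_j)$ and $(0\ldots b_j-1)$, and let $\pi$ be the product of the positive roots of $\Phi$. Write $W$ for the Weyl group of $G^0$ and $W_\la$ for the stabilizer of $\la$. The standard rules for classical orbits (\cite[Sections 11.4, 13.2, 13.3]{Ca}, \cite[Section 6.3]{CM}, \cite[Section 5]{So}) give the following data.
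\begin{itemize}
\item $\C Q$ is special. Its dual orbit has rows $2a_j+1$ (for $a_j<\infty$), rows $2b_j-1$ (for $b_j>0$), and a further row $1$ if $b_t>0$. All these are odd, and $\la$ is half the semisimple element of an $\mathfrak{sl}_2$-triple for the dual orbit.
\item Lusztig's quotient $\ovl A(\C Q)$ has order $2^s/[G:G^0]$.
\item The Springer representation $\sigma$ of $\C Q$ corresponds to the pair of partitions whose columns are the $b_j$ and the finite $a_j$. That is, it is the span of the $W$-translates of $\pi$.
\end{itemize}

\begin{theorem}[{\cite[Theorem III]{BV}}; see also {\cite[Algorithm 3.1]{W1}}]\label{thm:BV}
In the Grothendieck group of $G^0$, the element
\[
R=\frac1{|W_\la|}\sum_{w\in W}\tr\sigma(w)\,X_{G^0}(\la;w\la)
\]
is a sum of $|\ovl A(\C Q)|$ pairwise inequivalent irreducible modules.
\end{theorem}

The next lemma is a version of \cite[Proposition 6.6]{BV}. We include a proof, since $W(\Phi)$ need not lie in $W$ for orthogonal groups.

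\begin{lemma}\label{lem:R}
$R=\sum_{w\in W(\Phi)}\sgn(w)\,X_{G^0}(\la;w\la)$.
\end{lemma}
\begin{proof}
Let $E$ be the projection of $\sigma$ given by averaging over $W_\la$. Its trace is the multiplicity of the trivial $K_c$-type in $R$. This is at most $1$, since there is only one spherical irreducible module with a given infinitesimal character. As $(EF)(\la)=F(\la)$ and $\pi(\la)\ne0$, it follows that $EF=F(\la)\phi$ for all $F\in\sigma$, where $\phi=E\pi/\pi(\la)$. Hence $\tr(\sigma(w)E)=\tr(\sigma(w^{-1})E)=\phi(w\la)$, and
\[
R=\sum_{\nu\in W\la}\phi(\nu)\,X_{G^0}(\la;\nu)=\sum_{\nu\in W\la}\frac{\pi(\nu)}{\pi(\la)}\,X_{G^0}(\la;\nu).
\]
The second equality holds because the character of $X_{G^0}(\la;\nu)$ depends only on $W_\la\nu$.

If $\nu\in W\la$ and $\pi(\nu)\ne0$, then the entries of $\nu$ in each block are integers with distinct absolute values, and they are nonzero in the blocks of type $C$. Since $\|\nu\|=\|\la\|$, this forces $\nu\in W(\Phi)\la$. Conversely $W(\Phi)\la\subseteq W\la$, because $\la$ has a zero entry when $G$ is orthogonal. Finally, $W(\Phi)$ acts freely on $W(\Phi)\la$, and $\pi(w\la)=\sgn(w)\pi(\la)$.
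\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unip}]
By Proposition \ref{prop:char}, the product in the statement is the class of
\[
Y_\ep=I\big(\la[2a_0,2b_0]^{\ep_0}\boxtimes\dots\boxtimes\la[2a_t,2b_t]^{\ep_t}\big).
\]
This is a subquotient of the principal series defining $\C U(\C Q,\ep)$. By Frobenius reciprocity it contains the lowest $K_c$-type of $\C U(\C Q,\ep)$, which is small. So $[\C U(\C Q,\ep)]$ is a basis element of $\C K$ occurring in $[Y_\ep]$.

The sum of $\br{2a_j,2b_j}^{\ep_j}$ over the permitted values of $\ep_j$ is $f_{a_j}\mathsf D_{b_j}$. Indeed, it is $2f_{a_j}g_{b_j-1}$ when $j$ is free, and also when the pair is odd (then $a_j=b_j-1$), while it is $f_{a_j}$ when $b_j=0$. Lemmas \ref{lem:CD} and \ref{lem:R} now give
\[
\sum_\ep[Y_\ep]=\prod_jf_{a_j}\mathsf D_{b_j}=\big[\Ind_{G^0}^GR\big].
\]
By Theorem \ref{thm:BV}, the right side is a sum of at most $[G:G^0]\,|\ovl A(\C Q)|=2^s$ basis elements. There are $2^s$ sign vectors, so each $[Y_\ep]$ is a single basis element, namely $[\C U(\C Q,\ep)]$.
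\end{proof}

\section{Distinguished modules}
Let $\C O=(c_0,\dots,c_{2p+1})$ be even and generic. We first restate the definitions of \cite[Sections 3 and 4]{BW2}. To {\bf balance} a sequence $(e_0,e_1,\dots)$ is to replace every pair $(e_{2i},e_{2i+1})$ of the form $(m,m+2)$ by $(m+1,m+1)$.

\begin{definition}
The {\bf fundamental degeneration} of $(x\ge c=c\ge y)$ is obtained by balancing $(x,c+2,c-2,y)$. Whenever an orbit has columns $d_{2i-1}=\dots=d_{2j}>0$ with $i\le j$, applying it to $(d_{2i-2},d_{2i-1},d_{2j},d_{2j+1})$ gives a new orbit. The set $Norm(\C O)$ consists of $\C O$ and all orbits reached from it by such steps.
\end{definition}

We keep a final pair of zero columns if one appears; it has no effect on any of the modules.

\begin{definition}\label{def:dist}
For $\C P=(d_0,\dots,d_{2p+1})\in Norm(\C O)$, let $\tau_0(\C P)$ be the set of $i\in\tau(\C P)$ with $d_{2i}$ even. Deleting $d_{2i-1},d_{2i}$ for all $i\in\tau_0(\C P)$ leaves an orbit $\C P^*=(d_0^*,\dots,d_{2t+1}^*)$, which satisfies \eqref{eq:Q} by Lemma \ref{lem:norm} below. If $\tau_0(\C P)=\{i_1,\dots,i_r\}$ and $\ep$ is a sign vector for $\C P^*$, put
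\[
\C M(\C P,\ep)=I\big(\la[d_{2i_1},d_{2i_1}]^-\boxtimes\dots\boxtimes\la[d_{2i_r},d_{2i_r}]^-\boxtimes\C U(\C P^*,\ep)\big).
\]
The {\bf distinguished} sign vector is given at each free index $j$ by
\[
\ep(\C P)_j=(-1)^{m_j},\qquad m_j=\#\{i\in\tau_0(\C P)\mid d_{2j}^*\ge d_{2i}\ge d_{2j+1}^*\}.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 4.3]{BW2}}]\label{thm:main}
For every even, generic orbit $\C O$,
\[
\C B(\ovl{\C O})\approx\Gamma(\C O)\approx\bigoplus_{\C P\in Norm(\C O)}\C M(\C P,\ep(\C P)).
\]
\end{theorem}

The proof uses two lemmas. The first is the Pl\"ucker relation.

\begin{lemma}\label{lem:exchange}
For even $x,y\ge0$ (with $x=\infty$ allowed), even $c\ge2$, and either sign $\ep$,
\[
\br{x,c}^\ep\,\br{c,y}^+=\br{x,c+2}^\ep\,\br{c-2,y}^++\br{c,c}^-\,\br{x,y}^{-\ep}.
\]
\end{lemma}
\begin{proof}
Write $(x,c,y)=(2a,2b,2d)$ and multiply out:
\begin{multline*}
(f_ag_{b-1}+\ep g_af_{b-1})(f_bg_{d-1}+g_bf_{d-1})-(f_ag_b+\ep g_af_b)(f_{b-1}g_{d-1}+g_{b-1}f_{d-1})\\
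=(f_bg_{b-1}-g_bf_{b-1})(f_ag_{d-1}-\ep g_af_{d-1}).
\end{multline*}
By \eqref{eq:bracket}, this is the claim.
\end{proof}

For $S\subseteq\tau(\C O)$, let $e^S=(e_0,\dots,e_{2p+1})$ be the sequence obtained from $\C O$ by replacing $(c_{2i-1},c_{2i})$ with $(c_{2i-1}+2,c_{2i}-2)$ for each $i\in S$. Let $\C P_S=(d_0,\dots,d_{2p+1})$ be the result of balancing $e^S$.

\begin{lemma}\label{lem:norm}
The map $S\mapsto\C P_S$ is a bijection from the subsets of $\tau(\C O)$ onto $Norm(\C O)$, and $\tau(\C P_S)=\tau_0(\C P_S)=\tau(\C O)\setminus S$. Balancing changes $(e_{2i},e_{2i+1})$ only if $i,i+1\in S$. The orbit $\C P_S^*$ satisfies \eqref{eq:Q}.
\end{lemma}
\begin{proof}
As $\C O$ is even and generic, $c_{2i-2}\ge c_{2i-1}+2$ and $c_{2i}\ge c_{2i+1}+2$ for $i\in\tau(\C O)$. So $e_{2i}\ge e_{2i+1}$, except when $i,i+1\in S$ and $c_{2i}=c_{2i+1}+2$. In that case balancing produces the equal odd pair $(c_{2i}-1,c_{2i+1}+1)$. Hence
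\[
d_{2i-1}>c_{2i-1}=c_{2i}>d_{2i}\quad(i\in S),\qquad (d_{2i-1},d_{2i})=(c_{2i-1},c_{2i})\quad(i\notin S).
\]
This gives the formula for $\tau(\C P_S)$ and $\tau_0(\C P_S)$, and with it injectivity and \eqref{eq:Q}.

The numbers $c_{2i}$ with $i\in\tau(\C O)$ are distinct. So the only degenerations of $\C P_S$ are those of $(d_{2i-2},d_{2i-1},d_{2i},d_{2i+1})$ with $i\in\tau(\C O)\setminus S$, and such a step yields $\C P_{S\cup\{i\}}$. Since $\C P_\emptyset=\C O$, the image of the map is $Norm(\C O)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first $\approx$ is Theorem \ref{thm:bw1}. For the second, Proposition \ref{prop:char} gives
\[
[\Gamma(\C O)]=\br{c_0,c_1}^+\br{c_2,c_3}^+\cdots\br{c_{2p},c_{2p+1}}^+ .
\]
Apply Lemma \ref{lem:exchange} at each equality $c_{2i-1}=c_{2i}$, from left to right, so that the bracket on the right always has sign $+$. Each application gives two terms. In the first, $(c_{2i-1},c_{2i})$ becomes $(c_{2i-1}+2,c_{2i}-2)$. In the second, this pair is deleted, a factor $\br{c_{2i},c_{2i}}^-$ is set aside, and the two brackets merge with a change of sign. Recording the set $S$ of indices at which the first term is taken, we obtain
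\begin{equation}\label{eq:expand}
[\Gamma(\C O)]=\sum_{S\subseteq\tau(\C O)}\ \prod_{i\in\tau(\C O)\setminus S}\br{c_{2i},c_{2i}}^-\ \prod_j\br{e^*_{2j},e^*_{2j+1}}^{(-1)^{k_j}}.
\end{equation}
Here $e^*$ is what remains of $e^S$ after the deletions, and $k_j$ is the number of pairs deleted between $e^*_{2j}$ and $e^*_{2j+1}$.

By Lemma \ref{lem:norm}, balancing $e^*$ gives $\C P_S^*$. Thus $(e^*_{2j},e^*_{2j+1})=(2a_j,2b_j)$ in the notation of Section \ref{sec:unip} for $\C Q=\C P_S^*$. It remains to compare signs. The strict inequalities in \eqref{eq:Q} show that $k_j=m_j$, so $(-1)^{k_j}=\ep(\C P_S)_j$ for free $j$. If $d^*_{2j+1}$ is odd, then $k_j=0$ by Lemma \ref{lem:norm}. If $d^*_{2j+1}=0$, then the bracket does not depend on its sign, because $f_{-1}=0$.

By Propositions \ref{prop:char}(a) and \ref{prop:unip}, the term of \eqref{eq:expand} indexed by $S$ is therefore $[\C M(\C P_S,\ep(\C P_S))]$. Lemma \ref{lem:norm} turns the sum over $S$ into the sum over $Norm(\C O)$.
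\end{proof}

By \cite[Appendix B]{BW1}, the modules $\C M(\C P,\ep)$ are irreducible, and both they and the composition factors of $\C B(\ovl{\C O})$ have diminutive lowest $K_c$-types. With this input one obtains, as in \cite{BW2}:

\begin{corollary}
The module $\C B(\ovl{\C O})$ has one composition factor for each $\C P\in Norm(\C O)$, namely $\C M(\C P,\ep(\C P))$.
\end{corollary}

\begin{example}
For the symplectic orbit $\C O=(8,6,6,4,4,2)$ we have $\tau(\C O)=\{1,2\}$, and $\br{8,6}^+\br{6,4}^+\br{4,2}^+$ expands into four terms. The deleted columns are underlined.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
S&\text{term of \eqref{eq:expand}}&\C P_S&\ep(\C P_S)\\ \hline
\emptyset&\br{6,6}^-\br{4,4}^-\cdot\br{8,2}^+&(8,\underline{6,6},\underline{4,4},2)&(+)\\
\{1\}&\br{4,4}^-\cdot\br{8,8}^+\br{4,2}^-&(8,8,4,\underline{4,4},2)&(+,-)\\
\{2\}&\br{6,6}^-\cdot\br{8,6}^-\br{2,2}^+&(8,\underline{6,6},6,2,2)&(-,+)\\
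\{1,2\}&\br{8,8}^+\br{4,6}^+\br{2,2}^+&(8,8,5,5,2,2)&(+,+,+)
\end{array}
\]
Replacing $c_0=8$ by $\infty$ gives the decomposition for the orthogonal orbit $(6,6,4,4,2)$.
\end{example}

\begin{thebibliography}{BW2}

\bibitem[BV]{BV} D. Barbasch and D. Vogan, \emph{Unipotent representations of complex semisimple groups}, Ann. of Math. (2) \textbf{121} (1985), 41--110.

\bibitem[BW1]{BW1} D. Barbasch and K. D. Wong, \emph{Admissible modules and normality of classical nilpotent orbits I}, arXiv:1801.06909.

\bibitem[BW2]{BW2} D. Barbasch and K. D. Wong, \emph{Admissible modules and normality of classical nilpotent orbits II}, arXiv:2205.08433.

\bibitem[Br]{Br} R. Brylinski, \emph{Dixmier algebras for classical complex nilpotent orbits via Kraft--Procesi models I}, in: The orbit method in geometry and physics, Progr. Math. \textbf{213}, Birkh\"auser, 2003.

\bibitem[Ca]{Ca} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

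\bibitem[CR]{CR} G. Chenevier and D. Renard, \emph{Characters of Speh representations and Lewis Caroll identity}, Represent. Theory \textbf{12} (2008), 447--452.

\bibitem[CM]{CM} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[So]{So} E. Sommers, \emph{Lusztig's canonical quotient and generalized duality}, J. Algebra \textbf{243} (2001), 790--812.

\bibitem[W1]{W1} K. D. Wong, \emph{Regular functions of symplectic spherical nilpotent orbits and their quantizations}, Represent. Theory \textbf{19} (2015); arXiv:1511.04800.

\bibitem[W2]{W2} K. D. Wong, \emph{Quantization of special symplectic nilpotent orbits and normality of their closures}, J. Algebra \textbf{462} (2016); arXiv:1302.6627.

\end{thebibliography}
\end{document}
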